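\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity without Normal Forms]{Convexity of Generalized Moment Maps\\ without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the convexity theorem of Hu and Wang for generalized moment maps: the fibers are connected, the moment body is a convex polytope, and the induced map onto it is open. All three statements are obtained from one Hessian computation for the distance to a regular element of the Weyl chamber. No Darboux theorem, normal form, local-to-global principle or earlier convexity theorem is used. In particular, the argument reproves the Atiyah--Guillemin--Sternberg--Kirwan theorem.
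\end{abstract}

\tableofcontents

\section{Introduction}

Convexity is one of the basic global properties of a moment map. For symplectic manifolds, it was discovered by Atiyah~\cite{A} and Guillemin--Sternberg~\cite{GS} for tori, and proved by Kirwan~\cite{K2} for all compact connected groups. Recently, Hu and Wang~\cite{HW} showed that it survives when the two-form is no longer closed.

Let $K$ be a compact connected Lie group acting on a manifold $M$, and let $\omega$ be a $K$-invariant non-degenerate two-form on $M$. We identify $\kk=\operatorname{Lie}K$ with $\kk^*$ by an invariant inner product. A \emph{generalized moment map} is a smooth equivariant map $\Psi:M\to\kk$ such that
\begin{equation}\label{eq:mm}
  d\langle\Psi,\eta\rangle=\iota_{\eta_M}\omega,\qquad \eta\in\kk,
\end{equation}
where $\eta_M$ is the vector field generated by $\eta$. Each $\iota_{\eta_M}\omega$ is then closed, so $\omega$ is \emph{momentumly closed} in the terminology of~\cite{HW}. Fix a maximal torus $T$ and a closed Weyl chamber $\kt_+\subseteq\kt$. Let $q:\kk\to\kt_+$ send each adjoint orbit to its point in $\kt_+$. The \emph{moment body} is
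\[
  \Delta=q(\Psi(M))=\Psi(M)\cap\kt_+ .
\]

The purpose of this note is to give an elementary proof of the following theorem, the principal application of the local theory built in~\cite{HW}.

\begin{thm}[{Convexity, \cite[Theorem~5.4]{HW}}]\label{thm:main}
Suppose that $M$ is compact and connected.\footnote{Connectedness is a tacit, and necessary, hypothesis in~\cite{HW}.} Then
\begin{enumerate}
\item the fibers of $\Psi$ are connected;
\item $\Delta$ is a convex polytope;
\item $q\circ\Psi:M\to\Delta$ is an open map.
\end{enumerate}
\end{thm}

The proof in~\cite{HW} extends the Darboux--Weinstein theorem, the isotropic embedding theorem and the Marle--Guillemin--Sternberg normal form to momentumly closed forms. It then invokes the local convexity theorems of Sjamaar~\cite{Sj} and Knop~\cite{Kn}, and the local-to-global principle of~\cite{CDM,HNP}. The other proofs that we know in the symplectic case also need substantial tools. Kirwan uses her Morse theory of $\norm{\Psi}^2$, Sjamaar uses algebraic local models, and Lerman, Meinrenken, Tolman and Woodward~\cite{LMTW} use cross-sections, symplectic cuts and the abelian theorem for orbifolds.

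Our proof uses none of these. Beyond calculus, it needs only the standard structure theory of compact groups and their actions, and Sard's theorem. For $a$ in the interior $\kt_+^\circ$ of the chamber, consider
\[
  f_a=\tfrac12\norm{\Psi-a}^2 .
\]
The key observation is that, because $a$ is regular, each critical point of $f_a$ is a local minimum or has index at least two (Section~\ref{sec:dist}). The three assertions then follow in turn.
\begin{enumerate}
\item The sublevel sets of $f_a$ are connected, and a fiber is a decreasing intersection of such sets (Section~\ref{sec:conn}).
\item The point $p(a)\in\Delta$ nearest to $a$ is unique. The map $p$ is pieced together from finitely many orthogonal projections, and $\Delta$ is its fixed point set (Section~\ref{sec:conv}).
\item For $a$ near $\Psi(m)$, the function $f_a$ has a local minimum near the orbit of $m$, and every local minimum is global (Section~\ref{sec:open}).
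\end{enumerate}

Several of the ideas have earlier sources. Deriving connectedness from the absence of index one goes back to~\cite{A,GS}; see~\cite{Si} for a recent version for degenerate functions, based on Kirwan's stratification. The function $f_a$ is Kirwan's norm-square after the shifting trick, and in the symplectic case Proposition~\ref{prop:near} below follows from her theory~\cite{K1,K2}. With convexity already known, Paradan~\cite[\S3]{P} uses the nearest point $p(a)$, for regular $a$, to study the facets of $\Delta$. The affine subspaces in Section~\ref{sec:conv} come from~\cite{GS}. Moving along the strata of a fiber by flows of invariant functions is familiar from Sjamaar--Lerman~\cite{SL}. Our contribution is to replace the stratification by Lemmas~\ref{lem:crit} and~\ref{lem:sub}, and to deduce (2) and (3) with no local model. We have not seen these deductions elsewhere, even for closed $\omega$.

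Finally, Section~\ref{sec:more}, which is independent of the rest, gives short proofs of two other results of~\cite{HW}: the local normal form, and the realization of complex quotients as reduction spaces.

\section{Critical points of the distance functions}\label{sec:dist}

In Sections~\ref{sec:dist}--\ref{sec:open}, $M$ is compact and connected. We use the following standard facts about a smooth action of a compact Lie group $K$; see~\cite[Chapter~2]{DK}.
\begin{itemize}
\item Near a fixed point, the action is linear and orthogonal in suitable coordinates. In particular, the fixed point set is a closed submanifold.
\item (Slice theorem.) If $K_x=H$, a neighborhood of $K\cdot x$ is equivariantly diffeomorphic to $K\times_H(T_xM/T_x(K\cdot x))$. Hence $M_H=\{y\mid K_y=H\}$ is a submanifold with tangent space $(T_xM)^H$ at $x$. Moreover, every $H$-invariant covector at $x$ that vanishes on $T_x(K\cdot x)$ is the differential of a $K$-invariant function.
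\item On a compact manifold, there are finitely many conjugacy classes of stabilizers.
\end{itemize}

By \eqref{eq:mm}, non-degeneracy and equivariance,
\begin{equation}\label{eq:diff}
  \operatorname{im}d\Psi_x=\kk_x^{\perp},\qquad d\Psi_x(\eta_M(x))=[\eta,\Psi(x)].
\end{equation}
Also by \eqref{eq:mm}, $\langle\Psi,\eta\rangle$ is constant on any connected submanifold along which $\eta_M$ vanishes. Recall that the centralizer of any $a\in\kt_+^\circ$ in $\kk$ is $\kt$.

\begin{lem}\label{lem:crit}
Let $a\in\kt_+^\circ$, and let $m$ be a critical point of $f=f_a$. Then $\xi=\Psi(m)-a$ lies in $\kt\cap\kk_m$, and one of the following holds.
\begin{enumerate}
\item[(i)] The Hessian of $f$ at $m$ has index at least two.
\item[(ii)] For $x$ near $m$ we have $f(x)\ge f(m)$, with equality only if $\Psi(x)=\Psi(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:mm}, $df=\iota_X\omega$, where $X(x)=(\Psi(x)-a)_M(x)$. Hence $\xi_M(m)=0$. By \eqref{eq:diff}, $[\xi,\Psi(m)]=0$. Therefore $[\xi,a]=0$ and $\xi\in\kt$.

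The torus $S=\overline{\exp\bR\xi}$ fixes both $m$ and $a$, so it preserves $f$. Identify a neighborhood of $m$ with a ball in $V=T_mM$ on which $S$ acts orthogonally. Then $\xi_M(v)=Lv$ for a skew-symmetric operator $L$, and
\[
  V=V_0\oplus V_1,\qquad V_0=\ker L=V^S,\quad V_1=\operatorname{im}L .
\]
The symmetric operator $B$ representing the Hessian of $f$ at $m$ commutes with $L$, so it preserves $V_0$ and $V_1$.

We claim that $\ker B\subseteq V_0$. Let $Bv=0$ and put $\eta=d\Psi_m(v)$. Since $df=\iota_X\omega$ and $X(m)=0$, the derivative of $X$ in the direction $v$ vanishes:
\begin{equation}\label{eq:ker}
  Lv+\eta_M(m)=0 .
\end{equation}
Apply $d\Psi_m$ to this equation. By equivariance,
\[
  0=[\xi,\eta]+[\eta,\Psi(m)]=[\eta,a].
\]
Thus $\eta\in\kt$, so $\eta_M(m)$ is fixed by $S$. The two terms of \eqref{eq:ker} now lie in $V_1$ and $V_0$ respectively. Hence $Lv=0$, as claimed.

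Suppose that $B$ has an eigenvector $v\in V_1$ with negative eigenvalue. Then $Lv\neq0$ is orthogonal to $v$ and has the same eigenvalue, so (i) holds.

Otherwise, by the claim, $B$ is positive definite on $V_1$. For all small $z\in V_0$, the function $v\mapsto f(z+v)$ is then strictly convex on a fixed small ball in $V_1$. Its gradient at $v=0$ is an $S$-fixed vector of $V_1$, hence zero. So $f(z+v)\ge f(z)$, with equality only for $v=0$. Finally, $\langle\Psi,\xi\rangle$ is constant along $V_0$, so that
\[
  f(z)=\tfrac12\norm{\xi+\Psi(z)-\Psi(m)}^2=f(m)+\tfrac12\norm{\Psi(z)-\Psi(m)}^2 .
\]
This gives (ii).
\end{proof}

\section{Connectedness of the fibers}\label{sec:conn}

We begin with a general lemma, in which the critical points may be degenerate. Recall that a decreasing intersection of compact connected sets is connected.

\begin{lem}\label{lem:sub}
Let $f$ be a smooth function on $M$, each of whose critical points is a local minimum or has index at least two. Then every set $\{f\le c\}$ is connected, and every local minimum of $f$ is global.
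\end{lem}

\begin{proof}
We first show that, for each component $A$ of $\{f<c\}$, the closure $\overline A$ is open in $\{f\le c\}$. Since $A$ is open, we need only consider $x\in\overline A\setminus A$. Then $f(x)=c$, and $x$ is not a local minimum.

It suffices to find a neighborhood $U$ of $x$ and a connected set $R\subseteq\{f<c\}$ with the following property: each $y\in U\cap\{f\le c\}$ is joined to $R$ by a path on which $f<c$, except possibly at $y$. Indeed, $U$ meets $A$, so $R\subseteq A$, and then every such $y$ lies in $\overline A$.

If $x$ is a regular point, use $f-c$ as a coordinate. Take $U$ to be a ball and $R$ its open lower half.

If $x$ is critical, choose coordinates $(u,w)\in\bR^2\times\bR^{\dim M-2}$ centered at $x$ such that the Hessian is negative definite on the $u$-plane. Take $r>0$ small, then $s>0$ much smaller, and put
\[
  U=\{|u|\le r,\ |w|\le s\},\qquad R=\{|u|=r,\ |w|\le s\}.
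\]
Then $f$ is strictly concave in $u$ on $U$, and $f<c$ on the connected set $R$. Given $y\in U\setminus R$, take a chord through $y$ with $w$ constant. By strict concavity, $f$ decreases strictly from $y$ to one end of the chord. This is the required path.

Now fix a global minimum $m_0$ and any point $x\in M$. Let $c$ be the least number such that $x$ and $m_0$ lie in one component of $\{f\le c\}$. It exists by the remark preceding the lemma. If $c=f(m_0)$, then $f(x)=c$. If $c>f(m_0)$, let $A$ be the component of $m_0$ in $\{f<c\}$. Since $\overline A$ is open and closed in $\{f\le c\}$, we have $x\in\overline A$. But $x\notin A$, because a path in $A$ from $m_0$ to $x$ would contradict the minimality of $c$. So again $f(x)=c$, and $x$ is not a local minimum.

In both cases $x$ is connected to $m_0$ within $\{f\le f(x)\}$, and both assertions follow.
\end{proof}

\begin{prop}\label{prop:near}
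Let $a\in\kt_+^\circ$. The preimage under $\Psi$ of any closed ball centered at $a$ is connected. There is a unique point $p(a)$ of $\Psi(M)$ nearest to $a$. It lies in $\Delta$, and $\Psi(m)=p(a)$ for every local minimum $m$ of $f_a$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:crit}, Lemma~\ref{lem:sub} applies to $f_a$. This gives the first assertion, and shows that the local minima of $f_a$ are global and form a connected set. By Lemma~\ref{lem:crit}(ii), $\Psi$ is locally constant on this set. So it takes a single value $p(a)$ there, and $p(a)\in\kt$. If $p(a)\notin\kt_+$, some wall strictly separates $p(a)$ from $a$. Reflecting $p(a)$ in that wall gives a point of $\Psi(M)$ nearer to $a$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By equivariance, it is enough to consider the fiber over $b\in\kt_+$. Choose $a_n\in\kt_+^\circ$ with $\norm{a_n-b}\le4^{-n}$. The closed balls with centers $a_n$ and radii $2\cdot4^{-n}$ decrease to $\{b\}$. Their preimages are compact and connected, hence so is $\Psi^{-1}(b)$.
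\end{proof}

\section{Convexity of the moment body}\label{sec:conv}

Since nearest points are unique and $\Delta$ is compact, the map $p:\kt_+^\circ\to\Delta$ is continuous. We now describe it more precisely.

\begin{lem}\label{lem:proj}
The map $p$ extends to a $1$-Lipschitz map $p:\kt_+\to\Delta$ whose fixed point set is $\Delta$. The chamber $\kt_+$ is a finite union of closed convex polyhedra, on each of which $p$ is the orthogonal projection onto an affine subspace of $\kt$.
\end{lem}

\begin{proof}
Consider the finitely many pairs $(\kh,Z)$, where $\kh\subseteq\kt$ is an isotropy algebra of the $T$-action and $Z$ is a component of the fixed point set of $\exp\kh$. For $\eta\in\kh$, the function $\langle\Psi,\eta\rangle$ is constant on $Z$. Thus $\Psi(Z)\cap\kt$ lies in a translate $A_{\kh,Z}$ of $\kh^\perp\cap\kt$ in $\kt$. Let $\pi_1,\dots,\pi_N$ be the distinct orthogonal projections of $\kt$ onto these affine subspaces.

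Let $a\in\kt_+^\circ$ and let $m$ minimize $f_a$. Take $\kh=\kt\cap\kk_m$, and let $Z$ be the component containing $m$. Then $p(a)\in A_{\kh,Z}$, and $p(a)-a\in\kh$ by Lemma~\ref{lem:crit}. Hence $p(a)=\pi_i(a)$ for some $i$.

For each $i\neq j$, choose an affine hyperplane containing $\{\pi_i=\pi_j\}$. These hyperplanes cut $\kt_+^\circ$ into finitely many open convex polyhedral cells, whose closures cover $\kt_+$. In a cell, the sets $\{p=\pi_i\}$ are closed, disjoint, and cover the cell. So $p$ equals a single $\pi_i$ on the cell and, by continuity, on its closure in $\kt_+^\circ$.

Each $\pi_i$ is $1$-Lipschitz, and any segment in $\kt_+^\circ$ splits into finitely many pieces, each lying in one closed cell. Therefore $p$ is $1$-Lipschitz and extends to $\kt_+$. The identity $\norm{p(a)-a}=\operatorname{dist}(a,\Delta)$ persists by continuity, so the fixed point set of $p$ is $\Delta$.
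\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $x,y\in\Delta$ and let $z$ lie on the segment $[x,y]$. By Lemma~\ref{lem:proj},
\[
  \norm{p(z)-x}\le\norm{z-x},\qquad \norm{p(z)-y}\le\norm{z-y}.
\]
These two balls meet only at $z$, so $z=p(z)\in\Delta$. Thus $\Delta$ is convex.

On each polyhedron of Lemma~\ref{lem:proj}, the equation $p(a)=a$ defining $\Delta$ is affine. So the compact set $\Delta$ is a finite union of convex polytopes. Being convex, it is the convex hull of their vertices.
\end{proof}

\section{Openness}\label{sec:open}

We will produce local minima of $f_a$ by minimizing over a compact neighborhood of an orbit. The next lemma prevents the minima from being trapped on its boundary.

\begin{lem}\label{lem:move}
Let $b\in\kk$ and $F=\Psi^{-1}(b)$, and let $\rho$ be a smooth $K$-invariant function on $M$. For almost every $\varepsilon\in\bR$, each $x\in F$ with $\rho(x)\le\varepsilon$ is carried into $\{\rho<\varepsilon\}$ by a diffeomorphism $\varphi$ of $M$ satisfying $\Psi\circ\varphi=\Psi$.
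\end{lem}

\begin{proof}
Let $H$ be a stabilizer, with Lie algebra $\kh$. For $x\in M_H$, the map $d\Psi_x$ is $H$-equivariant with image $\kh^\perp$, so it maps $(T_xM)^H$ onto $(\kh^\perp)^H$. Thus $\Psi|_{M_H}$ has constant rank, and $F_H=F\cap M_H$ is a submanifold with tangent spaces $(\ker d\Psi_x)^H$.

The stabilizers of points of $F$ lie in $K_b$ and form finitely many $K_b$-conjugacy classes. Since $K_b$ preserves $F$ and $\rho$, Sard's theorem shows that almost every $\varepsilon$ is a regular value of all the functions $\rho|_{F_H}$. Fix such an $\varepsilon$.

If $\rho(x)<\varepsilon$, take $\varphi=\mathrm{id}$. If $\rho(x)=\varepsilon$, put $H=K_x$ and choose $v\in(\ker d\Psi_x)^H$ with $d\rho(v)<0$. The covector $\iota_v\omega$ is $H$-invariant, and it vanishes on $T_x(K\cdot x)$ by \eqref{eq:mm}. So it equals $d\sigma_x$ for some $K$-invariant function $\sigma$. Define a vector field $Y$ by $\iota_Y\omega=d\sigma$. Then $Y(x)=v$, and
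\[
  d\langle\Psi,\eta\rangle(Y)=\omega(\eta_M,Y)=-d\sigma(\eta_M)=0,\qquad\eta\in\kk .
\]
Take $\varphi$ to be the flow of $Y$ for a small positive time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $U\subseteq M$ be open and let $b\in q(\Psi(U))$. We must show that $q(\Psi(U))$ is a neighborhood of $b$ in $\Delta$. Replacing $U$ by $K\cdot U$, we may assume that $U$ is invariant and that $b=\Psi(m)$ with $m\in U$.

Choose a smooth invariant function $\rho$ with $\rho(m)=0$ and $\rho=1$ outside $U$. Take $\varepsilon\in(0,1)$ as in Lemma~\ref{lem:move}. Then $D=\{\rho\le\varepsilon\}$ is compact and $m\in D\subseteq U$. We claim that
\begin{equation}\label{eq:claim}
  p(a)\in\Psi(D)\quad\text{for all $a\in\kt_+^\circ$ sufficiently near $b$.}
\end{equation}

Suppose that this fails along a sequence $a_n\to b$. Let $x_n$ minimize $f_{a_n}$ on $D$. Since $f_{a_n}(x_n)\le f_{a_n}(m)\to0$, we may assume that $x_n\to x\in D\cap\Psi^{-1}(b)$. Let $\varphi$ be the diffeomorphism given by Lemma~\ref{lem:move} for $x$. For large $n$, the point $\varphi(x_n)$ lies in the interior of $D$. It also minimizes $f_{a_n}$ on $D$, because $\varphi$ preserves $\Psi$. So it is a local minimum of $f_{a_n}$ on $M$. Proposition~\ref{prop:near} now gives $p(a_n)=\Psi(x_n)\in\Psi(D)$, a contradiction.

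Since $\Psi(D)$ is closed and $p$ is continuous, \eqref{eq:claim} extends to all $a\in\kt_+$ near $b$. For $a\in\Delta$ near $b$, we conclude that $a=p(a)\in\Psi(D)\cap\kt_+\subseteq q(\Psi(U))$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two further results}\label{sec:more}

In this section, manifolds need not be compact.

\subsection{The local normal form}

In~\cite[Theorem~4.6]{HW}, it is shown that near any orbit $\Psi$ has the Marle--Guillemin--Sternberg normal form determined by $\Psi(m)$, $K_m$ and the symplectic slice of $(T_mM,\omega_m)$. The following observation reduces this to the classical theorem~\cite{GS2,M}, which is the same assertion for closed $\omega$.

\begin{prop}\label{prop:sympl}
Each orbit has an invariant neighborhood carrying an invariant symplectic form $\omega'$, which equals $\omega$ at the points of the orbit and has $\Psi$ as its moment map.
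\end{prop}

\begin{proof}
On an invariant tubular neighborhood of a compact invariant submanifold $W$, let $r$ be the retraction onto $W$, and let $h$ be the de Rham homotopy operator of the fiberwise scaling. Then $h$ commutes with $K$, every form $h\alpha$ vanishes at the points of $W$, and
\begin{equation}\label{eq:h}
  dh+hd=\mathrm{id}-r^*,\qquad \iota_{\eta_M}h=-h\,\iota_{\eta_M}.
\end{equation}
By Cartan's formula, $\iota_{\eta_M}d\omega=0$. So $r^*d\omega=0$ when $W$ is an orbit. Put $\omega'=\omega-h\,d\omega$. By \eqref{eq:h}, $d\omega'=0$ and $\iota_{\eta_M}\omega'=\iota_{\eta_M}\omega$. As $\omega'=\omega$ along $W$, it is non-degenerate nearby.
\end{proof}

\begin{rem}
Thus the Darboux--Weinstein variant \cite[Theorem~4.3]{HW} is needed neither for convexity nor for the normal form. It also follows from \eqref{eq:h}, by the same Moser argument as in~\cite{HW}. Let $\omega_0,\omega_1$ be invariant, non-degenerate and momentumly closed, and equal at the points of $W$. Put $\alpha=\omega_1-\omega_0$ and $\omega_t=\omega_0+t\alpha$, and define $R_t$ near $W$ by $\iota_{R_t}\omega_t=-h\alpha$. Then $R_t$ is invariant and vanishes on $W$, and
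\[
  \mathcal L_{R_t}\omega_t+\alpha=\iota_{R_t}d\omega_t+h\,d\alpha
\]
is annihilated by every $\iota_{\eta_M}$. So the time-one flow $\varphi$ is equivariant, fixes $W$, and satisfies $\iota_{\eta_M}\varphi^*\omega_1=\iota_{\eta_M}\omega_0$.
\end{rem}

\subsection{Complex quotients as reduction spaces}

Here we use the standard device of a fiberwise K\"ahler potential. It makes the compatibility with the complex structure $J$ automatic.

\begin{thm}[{\cite[Theorem~11.2]{HW}}]
Let $K=(S^1)^k$ and $G=(\bC^*)^k$, and let $\pi:X\to B$ be a holomorphic principal $G$-bundle over a complex manifold. Then some $K$-invariant open subset of $X$ carries an invariant Hermitian form $\omega$ with a generalized moment map $\Psi$ whose reduction at $0$ is biholomorphic to $B$. If $B$ is K\"ahler, $\omega$ can be taken K\"ahler.
\end{thm}

\begin{proof}
A partition of unity on $B$ gives a smooth map $u:X\to\bR^k=\kk$ with $u_j(g\cdot x)=u_j(x)+\log|g_j|$ for $g\in G$. Write $d^cu=-du\circ J$, so that $d^cu(\eta_X)=\eta$ for $\eta\in\kk$. Choose a Hermitian form $\sigma$ on $B$ and put
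\[
  \omega=\pi^*\sigma+\tfrac12dd^c\norm{u}^2=\pi^*\sigma+d\langle u,d^cu\rangle .
\]
This is an invariant real $(1,1)$-form, and it is closed if $\sigma$ is. By Cartan's formula, $\iota_{\eta_X}\omega=-d\langle u,\eta\rangle$, so we may take $\Psi=-u$. At the points of $u^{-1}(0)$,
\[
  \omega(v,Jv)=\sigma(\pi_*v,J\pi_*v)+\norm{du(v)}^2+\norm{d^cu(v)}^2>0\qquad(v\ne0).
\]
So $\omega$ is Hermitian on an invariant neighborhood of $u^{-1}(0)$.

Each $G$-orbit meets $u^{-1}(0)$ in exactly one $K$-orbit. The complex structure of the reduction $u^{-1}(0)/K$ is that of the orthogonal complement of the $K$-orbits in $u^{-1}(0)$, which is $\ker du\cap\ker d^cu$. This $J$-invariant space is complementary to the $G$-orbit, so $\pi_*$ maps it complex-linearly and isomorphically onto the tangent space of $B$. Hence the bijection $u^{-1}(0)/K\to B$ is biholomorphic.
\end{proof}

\begin{thebibliography}{99}

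\bibitem{A} M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{CDM} M.~Condevaux, P.~Dazord and P.~Molino, \emph{G\'eom\'etrie du moment}, Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I, Univ. Claude-Bernard, Lyon, 1988, 131--160.

\bibitem{DK} J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie groups}, Universitext, Springer, Berlin, 2000.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem{GS2} V.~Guillemin and S.~Sternberg, \emph{A normal form for the moment map}, Differential geometric methods in mathematical physics (Jerusalem, 1982), Reidel, Dordrecht, 1984, 161--175.

\bibitem{HNP} J.~Hilgert, K.-H. Neeb and W.~Plank, \emph{Symplectic convexity theorems and coadjoint orbits}, Compositio Math. \textbf{94} (1994), 129--180.

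\bibitem{HW} Y.~Hu and X.~Wang, \emph{Generalized moment maps, reduction and complex quotients}, arXiv:2508.07168.

\bibitem{K1} F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{K2} F.~C. Kirwan, \emph{Convexity properties of the moment mapping. III}, Invent. Math. \textbf{77} (1984), 547--552.

\bibitem{Kn} F.~Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory \textbf{12} (2002), 571--582.

\bibitem{LMTW} E.~Lerman, E.~Meinrenken, S.~Tolman and C.~Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem{M} C.-M. Marle, \emph{Le voisinage d'une orbite d'une action hamiltonienne d'un groupe de Lie}, South Rhone seminar on geometry II (Lyon, 1983), Hermann, Paris, 1984, 19--35.

\bibitem{P} P.-E. Paradan, \emph{Ressayre's pairs in the K\"ahler setting}, arXiv:1912.10925.

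\bibitem{Si} A.~Si, \emph{Fiber-connectivity of almost-toric systems in four-dimension}, arXiv:2611.02165.

\bibitem{Sj} R.~Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. \textbf{138} (1998), 46--91.

\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. (2) \textbf{134} (1991), 375--422.

\end{thebibliography}

\end{document}
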